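\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\inter}{\operatorname{int}}
\begin{document}

\begin{center}
{\large\bf Arbitrary Multifractal Spectra of Natural Measures\\ in Iterative Maps}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 8mm
\noindent
We prove that the multifractal spectrum of any measure on the unit interval is reproduced, at all exponents below one, by the absolutely continuous invariant measure of some Kim-Kong map and of some logistic map. This determines which spectra such measures can have. We compare them with the degenerate spectrum that occurs at almost every chaotic parameter.
\vskip 10mm

Since the 1980s, the uneven way in which a chaotic orbit fills its attractor has been described by generalized dimensions and by the spectrum of singularities [1]. For a map of the interval with a quadratic maximum, the invariant density has square-root peaks along the critical orbit, and these were soon seen to produce a phase transition in the generalized dimensions [2,3]. Kim, Shim, Kong, Henry and Yum [4] carried out a numerical multifractal analysis of the two-parameter Kim-Kong map. They treated three pairs of parameters and reported fractal dimensions $0.8395$, $0.9790$ and $0.9951$.

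Rigorous multifractal analysis of smooth interval maps has mostly dealt with equilibrium states and Lyapunov exponents [5]. For an absolutely continuous invariant probability measure (acip), the closest result we know is due to Caby, Gianfelice, Saussol and Vaienti [6]. They asked whether the acip of a unimodal map can be multifractal. For maps of Benedicks-Carleson type they showed that the points of local dimension less than one form a set of Hausdorff dimension zero. Their example with a whole interval of nontrivial exponents is a model density that does not come from a unimodal map. Measures with prescribed spectra have been built by Buczolich and Seuret [7] and by Barral [8], with no requirement of invariance. In this paper we show that every spectrum occurs, below the exponent one, for an acip in a single one-parameter family.

The proof has two ingredients. The first is a perturbation that places a prescribed mass near a periodic orbit and only rescales the density elsewhere. Concentrating mass by a nearly periodic critical orbit goes back to Johnson [9] and to Hofbauer and Keller [10]. Related limits of natural measures appear in [11--13], and our use of the semicontinuity of entropy is in the spirit of [12]. The second ingredient is a coding of an arbitrary measure by periodic orbits, using horseshoes chosen in the manner of Katok [14].

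The Kim-Kong map is
\begin{equation}
f(x)=\gamma e^{-t}(1-e^{-t}),\qquad t=\beta(\log x)^2,\qquad 0<x<1 .
\end{equation}
Its only critical point $x_c$ is a nondegenerate maximum, with value $\gamma/4$. The chain rule for the Schwarzian derivative gives
\begin{equation}
x^2Sf(x)=\frac12-\beta\Big[2t+\frac{3}{2t}+\frac{24t}{(e^t-2)^2}\Big].
\end{equation}
The bracket exceeds $5$. For $t\le0.3$ and $t\ge2.5$ its first two terms suffice. The last term increases for $t<\log2$ and decreases for $t>\log 2$, so the bracket exceeds $2\sqrt3+1.6$ on $[0.3,2]$ and $4.75+0.5$ on $[2,2.5]$. Hence $Sf<0$ when $\beta\ge0.1$, although this fails for small $\beta$. We fix $\beta\ge0.1$, a range that contains all the values used in the computations of [4].

The point $e^{-y}$ is fixed when $\log\gamma=\Gamma(y)$, where $\Gamma(y)=\beta y^2-y-\log(1-e^{-\beta y^2})$, and its multiplier is $1+\Gamma'(y)$. The function $\Gamma$ is strictly convex on $(0,\infty)$ and tends to infinity at both ends. Let $\log\gamma_0$ be its minimum. For $\gamma>\gamma_0$ there are two fixed points $x_1<x_2$, with $f'(x_1)>1$. Let $\hat x_1$ be the other preimage of $x_1$. The inequality $\gamma/4<\hat x_1$ holds near $\gamma_0$ and fails at $\gamma=4$. Let $\gamma_*$ be the first value at which it fails. For $\gamma_0<\gamma\le\gamma_*$ the map sends $[x_1,\hat x_1]$ into itself.

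A M\"obius change of coordinate, which affects no dimension, now gives an \emph{S-family}. By this we mean maps $f_b$ of $[-1,1]$, analytic in $(b,x)$, with $f_b(\pm1)=-1$, $f_b'(-1)>1$, $Sf_b<0$, and a nondegenerate maximum at $0$ as the only critical point. The logistic family is another example. We write $h$ for entropy and $\chi(\mu)=\int\log|f'|\,d\mu$. For a repelling cycle $O$, we write $\delta_O$ for its invariant probability, $\chi(O)=\chi(\delta_O)$, and $O(b)$ for its continuation. We use two standard facts about these maps.

(A) Suppose that $0$ lands on a repelling cycle. Then all cycles are repelling, the preimages of $0$ are dense, and there is an acip $\mu_b$ with density $\rho_b$. On any interval free of the points $f^n(0)$, $n\ge1$, either $\rho_b=0$, or $\rho_b$ is positive and $\rho_b^{-1/2}$ is concave. Functions $\varphi$ with this property are convex, and the property passes to $(\varphi\circ\psi)|\psi'|$ for every inverse branch $\psi$ of an iterate [15,16].

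(B) An acip, when it exists, is unique and ergodic, and it describes the statistics of Lebesgue almost every orbit. It satisfies $h=\chi>0$. Its support is a finite union of intervals with $0$ in its interior, and its density is bounded below there by a positive constant [15,17--19].

We call $f$ \emph{exact} if $f^2(0)<0<f(0)$ and every nondegenerate interval has an iterate containing the core $[f^2(0),f(0)]$. We call an interior parameter $a$ \emph{good} if $f_a$ is exact, some $f_a^k(0)$ is a repelling periodic point $p(a)$, and $f_b^k(0)-p(b)$ changes sign at $b=a$.

\begin{lemma}
Let $f_a$ be exact and let $O$ be a repelling cycle. If $b$ is close enough to $a$ and $0$ lands on $O(b)$ under $f_b$, then $f_b$ is exact.
\end{lemma}

\begin{proof}
By (A), any interval has an $f_b$-iterate that meets $O(b)$. It therefore has an iterate of length at least $\delta$, where $\delta>0$ is independent of $b$. Take $z\in(0,f_a(0))$ with $f_a(z)<0$. Then $[0,z]$ lies in the interior of the core of $f_a$. By compactness there is $N$ such that $f_b^N(J)\supset[0,z]$ for all $b$ near $a$ and all intervals $J$ with $|J|\ge\delta$. Finally, $f_b^2([0,z])$ contains the core of $f_b$.
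\end{proof}

Good parameters of the Kim-Kong map accumulate at $\gamma_*$. Indeed, at $\gamma_*$ we have $f^2(x_c)=x_1$. Every interval then has an iterate containing $x_1$, and a later one containing $[x_1,x_c]$, so the map is exact. The successive preimages $z_n$ of $x_2$ under the increasing branch decrease to $x_1$. Given $\gamma_1<\gamma_*$ close to $\gamma_*$, the analytic function $f^2(x_c)-z_n$ is, for large $n$, positive at $\gamma_1$ and negative at $\gamma_*$. A parameter where it changes sign is good by Lemma 1. The same argument applies to the logistic map near the parameter $4$.

We next recall the multifractal quantities. The lower and upper local dimensions $\underline d_\mu(x)$ and $\overline d_\mu(x)$ are the lower and upper limits of $\log\mu(B(x,r))/\log r$ as $r\to0$, where $B(x,r)$ is the open ball. With the convention $\dim_H\emptyset=0$, put
\begin{equation}
F_\mu(\alpha,\alpha')=\dim_H\{x:\ \underline d_\mu(x)=\alpha,\ \overline d_\mu(x)=\alpha'\}.
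\end{equation}
The multifractal spectrum is $F_\mu(\alpha)=F_\mu(\alpha,\alpha)$. If $p_i$ are the nonzero masses of the cells of a grid of size $\epsilon$, the generalized dimensions are
\begin{equation}
D_q=\lim_{\epsilon\to0}\frac{\log\sum_ip_i^q}{(q-1)\log\epsilon},\qquad q\ne1 .
\label{Dq}
\end{equation}
For $q<0$ we keep only the cells contained in the support.

For any acip, (B) and Jensen's inequality give $D_q=1$ for $q<1$. In particular $D_0=1$, so at a parameter with an acip a measured value below one reflects finite resolution or sampling. Also $F_\mu(1)=1$, and $\overline d_\mu\le1$ on the support. Only the exponents below one remain to be determined, and our main result is that the dynamics puts no restriction on their spectrum.

\begin{theorem}
Let $\sigma$ be any Borel probability measure on $[0,1]$. Arbitrarily close to any good parameter of an S-family there is a parameter whose map has an acip $\mu$ with
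\[
F_\mu(\alpha,\alpha')=F_\sigma(\alpha,\alpha')\qquad\text{for all }0\le\alpha\le\alpha'<1 .
\]
In particular, such parameters exist for the logistic map, and for the Kim-Kong map with any fixed $\beta\ge0.1$.
\end{theorem}

\begin{corollary}
In these families, every continuous function $\phi$ on $[0,1)$ with $0\le\phi(\alpha)\le\alpha$ is the spectrum on $[0,1)$ of an acip.
\end{corollary}

The bound $F_\mu(\alpha)\le\alpha$ holds for every measure [8], so it cannot be dropped. We begin the proof with the perturbation.

\begin{lemma}
Let $a$ be good, with $0$ landing on the cycle $O$. Let $O'\ne O$ be a cycle in the core, and let $0<w<1$. There are a countable compact set $H$ containing the critical orbit of $f_a$, and a sequence of good parameters $b\to a$ with $0$ landing on $O'(b)$, such that
\[
\mu_b\to(1-w)\mu_a+w\delta_O\quad\text{weakly},
\]
and $\rho_b\to(1-w)\rho_a$ uniformly on compact sets disjoint from $H$.
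\end{lemma}

\begin{proof}
\emph{A return map.} Let $f_a^k(0)=p(a)\in O$. By (A), $0$ has a backward orbit converging to $O$. This orbit stays away from $0$, because $0$ is not periodic. For $b$ near $a$, the inverse branches along it are all defined on a small fixed interval $U=[-u,u]$. Compose those that end near $p$ with the inverse branch of $f_b^{k-1}$ that takes $p(b)$ to a point $\zeta(b)$, where $\zeta(a)=f_a(0)$. We obtain inverse branches $\Psi=\Psi_{b,P}$ of $f_b^{P-1}$ on $U$, for $P$ in an arithmetic progression. For small $u$, the sets $f_b^i\Psi(U)$ with $0\le i<P-1$ avoid $U$. Uniform contraction of the inverse branches near $O$ gives
\begin{equation}
|\Psi-\zeta(b)|\le Ce^{-cP},\qquad \big|\partial_x\log|\Psi'|\big|\le C,\qquad \big|\partial_b\log|\Psi'|\big|\le CP .
\label{dist}
\end{equation}
Along a subprogression $\Psi$ has a fixed orientation. We take it to be decreasing. In the other case, left and right are interchanged in $U$. All limits below are taken as $P\to\infty$.

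The analytic function $f_b(0)-\zeta(b)$ has a zero of odd order at $a$. Hence there is a parameter interval, exponentially close to $a$, on which $v=\Psi^{-1}(f_b(0))$ stays in $[0,u/2]$ and takes the values $0$ and $u/2$ at the two ends. For these parameters let $I_1=f_b^{-1}\Psi(U)$ and $g=f_b^P|I_1$. The map $g$ is unimodal, has minimum $g(0)=v$, and sends both ends of $I_1$ to $u$. Put $\kappa=2|\Psi_{a,P}'(0)|/|f_a''(0)|$. Since $\Psi\circ g=f_b$, the bounds (\ref{dist}) give
\begin{equation}
g(x)=v+\frac{x^2}{\kappa}\,e^{O(g(x))+o(1)},\qquad \log\frac1\kappa=P\chi(O)+O(1).
\label{g}
\end{equation}
We take $u$ so small that the exponential factor lies in $[1/2,2]$. Then $|I_1|\asymp\sqrt\kappa$.

\emph{The parameter.} By exactness there is $y\in(0,u/2)$ that lands on $O'$ under $f_a$. Its orbit avoids $0$, since $O'\ne O$, so it has an analytic continuation $y(b)$. Set
\[
\theta=\frac{w}{(1-w)\rho_a(0)},\qquad m=\Big\lfloor\frac{\theta}{P\kappa}\Big\rfloor .
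\]
Extend $g$ by the constant $u$ to the right of $I_1$. The continuous function $g^m(0)-y(b)$ has opposite signs at the ends of the parameter interval. At each of its zeros, the points $0,g(0),\dots,g^{m-1}(0)$ are interior to $I_1$, so nearby it equals the analytic function $f_b^{mP}(0)-y(b)$. Its zeros are therefore isolated, and it changes sign at one of them. We choose that zero as $b$. It is good by Lemma 1.

Let $H$ consist of the forward $f_a$-orbits of $0$ and $y$, together with their backward orbits along the inverse branches converging to $O$. This set is countable and compact, and its only cycles are $O$ and $O'$. The critical orbit of $f_b$ lies within distance $o(1)$ of $H$.

\emph{The time spent near $0$.} The points $g^j(0)$ increase and leave $I_1$ at $j=m$, so $g$ has no fixed point in $I_1$. By (\ref{g}), the map $G(X)=g(\kappa X)/\kappa$ equals $v/\kappa+X^2+o(1)$ on $[0,4]$. From $G(1/2)>1/2$ we get
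\[
v/\kappa\ge\tfrac14-o(1),\qquad G(X)-X\ge(X-\tfrac12)^2-o(1)\quad\text{on }[0,4].
\]
So only boundedly many of the points $G^j(0)$ lie in $[0,4]$ outside a given neighbourhood of $1/2$. For $X\ge4$ with $\kappa X\in I_1$ we have $G(X)\ge2X$. Thus $O(P)$ of the points $g^j(0)$, $j<m$, exceed $4\kappa$, and their sum is $O(\sqrt\kappa)$. Since $P=o(m)$ and $\sqrt\kappa=o(m\kappa)$, it follows that $\sum_{j<m}g^j(0)\sim m\kappa/2$.

Let $I_{j+1}=I_1\cap g^{-1}(I_j)$. This set is empty for $j\ge m$. For $j\le m$, the set $I_j$ is an interval around $0$ whose right end lies between $g^{m-j}(0)$ and $g^{m-j+1}(0)$. Its two ends have the same image under $f_b$, so its length is $2+o(1)$ times its right end. Using $|I_1|=o(m\kappa)$ for the first term, we find
\begin{equation}
P\sum_{j=1}^m|I_j|\sim Pm\kappa\to\theta .
\label{sum}
\end{equation}

\emph{The limit measure.} Let $\bar\mu$ be the weak limit of a subsequence of the $\mu_b$. It is $f_a$-invariant. By (A), the densities $\rho_b$ are eventually convex near each point outside $H$. Nonnegative convex functions that converge weakly also converge locally uniformly. Hence the $\rho_b$ converge locally uniformly off $H$, and $\bar\mu$ is absolutely continuous there. The atoms of an invariant probability are periodic, so by uniqueness of the acip
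\[
\bar\mu=(1-w_1-w_2)\mu_a+w_1\delta_O+w_2\delta_{O'} .
\]
It remains to prove that $w_1=w$ and $w_2=0$.

Fix a small open interval $U'\subset U$ around $0$ whose closure avoids the forward orbit of $y$. Invariance under $f_b^P$ gives, on $U'$,
\begin{equation}
\mu_b=g_*(\mu_b|I_1)+\lambda,\qquad \lambda=(f_b^P)_*(\mu_b|I_1^c).
\label{split}
\end{equation}
The critical orbit visits $U'$ only at the times $jP$ with $j<m$. Consequently a component of $f_b^{-P}(U')$ outside $I_1$ contains no critical point of $f_b^P$ and no point of the critical orbit. By (A), $\lambda$ has a convex density on $U'$.

The sets $f_b^{-i}(I_1)$, $0\le i<P$, are disjoint, so $\mu_b(I_1)\le1/P$. Hence $\lambda\to\bar\mu$ on $U'$, and the density of $\lambda$ converges uniformly near $0$ to $(1-w_1-w_2)\rho_a$. By (\ref{split}), $\mu_b(I_j)=\mu_b(I_{j+1})+\lambda(I_j)$. Summing over $j$ and using (\ref{sum}) gives
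\begin{equation}
P\mu_b(I_1)\to A:=\theta\rho_a(0)(1-w_1-w_2).
\label{A}
\end{equation}
If $W$ is a closed neighbourhood of $O$, then $f_b^i(I_1)\subset W$ for all but boundedly many $i\in[1,P]$. Therefore $\mu_b(W)=\mu_b(f_b^{-P}W)\ge(P-O(1))\mu_b(I_1)$, which shows that $w_1\ge A$.

For the opposite bound we compare exponents and entropies. Since $g\ge v\ge\kappa/5$, Eq.~(\ref{split}) gives, for small $\epsilon$,
\[
\int_{|x|<\epsilon}\log|f_b'|\,d\mu_b\ge-C\epsilon|\log\epsilon|-\mu_b(I_1)\Big(\log\frac1\kappa+C\Big).
\]
With (\ref{g}), (\ref{A}) and weak convergence on $|x|\ge\epsilon$, this yields
\[
\liminf\chi(\mu_b)\ge\chi(\bar\mu)-A\chi(O).
\]
On the other hand, the partition at $0$ is generating. So $h(\mu_b)$ is at most $1/n$ times the entropy of the itineraries of length $n$. For fixed $n$ this quantity converges to its value for $\bar\mu$, which gives no mass to the preimages of $0$. Hence
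\[
\limsup\chi(\mu_b)=\limsup h(\mu_b)\le h(\bar\mu)=(1-w_1-w_2)\chi(\mu_a).
\]
The two inequalities give $w_1\chi(O)+w_2\chi(O')\le A\chi(O)$. Since $w_1\ge A$, we conclude that $w_2=0$ and $w_1=A$. Eq.~(\ref{A}) and the definition of $\theta$ then give $w_1=w$.
\end{proof}

We turn to the coding. A \emph{branch} on a closed interval $U$ is an inverse branch $\psi$ of some $f^t$, $t\ge1$, that is a diffeomorphism on a neighbourhood of $U$. Its \emph{time} is $t$, and its \emph{track} is $\bigcup_{0\le i<t}f^i\psi(U)$. A track is compact and does not contain $0$.

\begin{lemma}
Fix a good parameter and $\epsilon\in(0,1)$, and let $U$ be a small closed interval centred at $0$. For arbitrarily large $\ell$ there are $2^\ell$ branches $\psi:U\to\inter U$, with a common time and disjoint images, such that $2^{-(1+\epsilon)\ell}<|\psi'|<2^{-(1-\epsilon)\ell}$.
\end{lemma}

\begin{proof}
A neighbourhood of $U$ contains no point $f^n(0)$ with $n\ge1$. So every component of $f^{-t}U$ is the image of a branch, and these branches have uniformly bounded distortion by the Koebe principle [15]. Let $\chi$ be the exponent of the acip, and let $\delta>0$ be small. Consider the points $x$ in the middle half of $U$ for which $f^t(x)\in U$ and $|t^{-1}\log|(f^t)'(x)|-\chi|<\delta$. By ergodicity, their mass is bounded below for infinitely many $t$. So is their Lebesgue measure, because the density is bounded on $U$. The components of $f^{-t}U$ that contain them have length at most $Ce^{-t(\chi-\delta)}$. They therefore lie in $\inter U$, and there are at least $ce^{t(\chi-\delta)}$ of them. Keep $2^\ell$ of them, with $\ell=\lfloor t(\chi-2\delta)/\log2\rfloor$.
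\end{proof}

\begin{proof}[Proof of Theorem 1]
Averaging $\sigma$ with Lebesgue measure does not change the level sets with $\alpha'<1$. We may thus assume that $\sigma$ has full support. We first describe a sum $\nu$ of periodic orbit measures. We then find a parameter whose acip imitates $\nu$, and finally compute the local dimensions of $\nu$.

\emph{The branches.} We use closed intervals $V_1\supset U_1\supset V_2\supset U_2\supset\cdots$ centred at $0$, each containing the next in its interior, with $V_1$ interior to the core. We also use integers $\ell_k\ge k$ and branches
\[
\psi_{k,s}:U_k\to\inter U_k\quad(s\in\{0,1\}^{\ell_k}),\qquad \eta_k:U_k\to\inter U_{k+1},
\]
which we say have \emph{level} $k$. Let $\mathcal B_k$ consist of the $\psi_{i,s}$ with $i\le k$ and the $\eta_i$ with $i<k$. We require the following.

(i) The $\psi_{k,s}$ are as in Lemma 3 with $\epsilon=2^{-k}$, and $|\eta_k'|<1$.

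(ii) The images of the branches in $\mathcal B_k$ are at mutual distances greater than some $\tau_k>0$, and their tracks avoid $V_{k+1}$.

At any good parameter, $\mathcal B_k$ can be extended to $\mathcal B_{k+1}$. Choose $V_{k+1}$ disjoint from the existing tracks, and apply Lemma 3 inside it. To obtain $\eta_k$, take an open interval $J\subset U_{k+1}$ that avoids the images of the $\psi_{k+1,s}$. In the Cantor set generated by the $\psi_{k,s}$, take a point $z$ outside the finite critical orbit. By exactness some iterate maps a point of $J$ to $z$, and it is a local diffeomorphism there. Compose its local inverse with a long composition of the $\psi_{k,s}$ whose image contains $z$. For finitely many branches, (i) and (ii) persist under small changes of the parameter.

Let $M>1$ bound $|f_b'|$ for the parameters considered. Put $r_0=1$, and choose $0<r_k\le r_{k-1}/2$ such that
\begin{equation}
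2r_kM^t\le\dist(U_k,\partial V_k)\quad\text{for the time $t$ of each branch of level $k$.}
\label{rk}
\end{equation}

\emph{The cycles.} Given positive integers $N_k$, put $n_k=N_1\ell_1+\dots+N_k\ell_k$. A binary word $\omega$ has \emph{stage} $k\ge2$ if its length is $|\omega|=n_{k-1}+j\ell_k$ with $1\le j\le N_k$. Only such words are used below.

Cut $\omega$ into $N_1$ blocks of length $\ell_1$, then $N_2$ blocks of length $\ell_2$, and so on. Replace each block $s$ of the $i$th group by $\psi_{i,s}$. In front of the $i$th group, for each $2\le i\le k$, insert a \emph{check factor} $\psi_{i,s}$, where $s$ consists of the first $\ell_i$ digits of $\omega$. Composing all these factors in the written order gives a branch $\Phi_\omega:U_k\to\inter U_1$. The contraction
\[
\Phi_\omega\circ\eta_{k-1}\circ\dots\circ\eta_1:U_1\to\inter U_1
\]
has a fixed point $z_\omega$, which is a repelling periodic point of $f$. Let $t_\omega$ be the time of this contraction. Let $\Delta_\omega$ be the open interval concentric with the dyadic interval of $\omega$ and three times as long. Define
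\begin{equation}
\nu_0=\sum_\omega\frac{\sigma(\Delta_\omega)}{|\omega|^4}\,\delta_{z_\omega},\qquad
\nu=\sum_\omega\frac{\sigma(\Delta_\omega)}{|\omega|^4}\sum_{0\le t<t_\omega}\delta_{f^t(z_\omega)} .
\label{nu}
\end{equation}

In stage $k$ we have $t_\omega\le C_k|\omega|$, with $C_k$ depending only on $\mathcal B_k$. Also $\sum_{|\omega|=n}\sigma(\Delta_\omega)\le3$. So stage $k$ contributes mass at most $3C_k\sum_{n>n_{k-1}}n^{-3}$ to $\nu$. Once $\mathcal B_{k+1}$, and hence $r_k$, is known, we choose $N_{k-1}$ so large that

(iii) $n_{k-1}\ge k(\ell_1+\dots+\ell_k+|\log\tau_k|)$, and stage $k$ has mass at most $2^{-k}r_k$.

Cycles of stage $k$ meet $V_k$ and avoid $V_{k+1}$, so different stages share no cycle. Listing the distinct cycles stage by stage, we write $\nu=\sum_{i\ge1}w_i\delta_{O_i}$, with $w_i>0$ and $\sum w_i<1$. Repelling cycles have unique continuations, so each part of this list stays the same on a parameter interval where the relevant branches persist.

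\emph{The parameter.} Let $a_0$ be the given good parameter, and let $O_0$ be the cycle on which its critical point lands. Take $V_1$ disjoint from $O_0$, and put $w_0=1/2$. We construct good parameters $a_i$, with $0$ landing on $O_i$, and nested closed intervals $\Lambda_i$ containing $a_i$ in their interiors. Their lengths tend to zero, and $\Lambda_0$ is as small as we please. Write $\mu_i$ and $\rho_i$ for the acip and its density at $a_i$.

Suppose that $a_i$ is given. If $O_{i+1}$ has not yet been defined, extend the branches at the parameter $a_i$ and choose further integers $N_k$ until the next stage is complete. Shrink $\Lambda_i$ so that (i) and (ii) hold on it for all branches chosen so far. Apply Lemma 2 with $O'=O_{i+1}$ and $w=w_i$, obtaining a set $H_i$. Cover $H_i$ by finitely many open intervals $J$ with $\sum|J|^{1/(i+1)}<2^{-i}$, and call their union $Z_i$.

Let $\varphi_{x,r}$ equal $1$ on $B(x,r)$, vanish outside $B(x,2r)$, and be linear in between. We claim that $a_{i+1}$ and $\Lambda_{i+1}$ can be chosen so that $\|\rho_{i+1}-\rho_i\|_1\le3w_i$ and, for every $b\in\Lambda_{i+1}$, the signed measure $e_i=\mu_{i+1}-(1-w_i)\mu_i-w_i\delta_{O_i(b)}$ satisfies
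\begin{equation}
|e_i(\varphi_{x,r})|\le2^{-i}r\qquad\text{for all }x\notin Z_i\text{ and all }r>0 .
\label{err}
\end{equation}
Take $a_{i+1}$ far along the sequence of Lemma 2, and take $\Lambda_{i+1}$ short. The first bound holds because the densities in that sequence tend to $(1-w_i)\rho_i$ almost everywhere, so their $L^1$ distance to $\rho_i$ tends to $2w_i$. For the second, let $d=\dist(H_i,Z_i^c)>0$. When $r\le d/4$, (\ref{err}) follows from uniform convergence of the densities away from $H_i$. When $r\ge d/4$, the functions $\varphi_{x,r}$ are bounded and equi-Lipschitz, and (\ref{err}) follows from weak convergence. This proves the claim.

Let $a$ be the common point of the $\Lambda_i$. The $\rho_i$ converge in $L^1$, and their limit is the density of an acip $\mu$ of $f=f_a$. From now on, all branches and cycles are taken at $a$.

The set $Z=\bigcup H_i\cup\limsup Z_i$ has Hausdorff dimension zero. Let $x\notin Z$, and choose $j\ge1$ such that $x\notin Z_i$ for $i\ge j$. With $\Pi_i=\prod_{l\ge i}(1-w_l)\ge\Pi_0>0$, we have
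\[
\mu=\Pi_j\mu_j+\sum_{i\ge j}\Pi_{i+1}(w_i\delta_{O_i}+e_i).
\]
The density $\rho_j$ is bounded near $x$. If also $x$ is not an atom of $\nu$, then (\ref{err}) gives, for small $r$,
\begin{equation}
\Pi_0\,\nu(B(x,r/2))-C_xr\le\mu(B(x,r))\le\nu(B(x,2r))+C_xr .
\label{comp}
\end{equation}
Outside a set of dimension zero, therefore, $\mu$ and $\nu$ have the same values of $\min(1,\underline d)$ and of $\min(1,\overline d)$. It is enough to prove the theorem with $\nu$ in place of $\mu$.

\emph{The measure $\nu_0$ is a copy of $\sigma$.} For $\xi\in\{0,1\}^{\mathbb N}$, let $\pi(\xi)$ be the common point of the images of the $\Phi_\omega$, as $\omega$ runs through the prefixes of $\xi$. Let $\bar\xi=\sum\xi_i2^{-i}$. By (i) and (iii), uniformly over words $\omega$ of length $n$,
\[
|\Phi_\omega'|=2^{-n(1+o(1))}.
\]
The support of $\nu_0$ consists of the points $z_{\omega'}$ and $\pi(\xi')$. Let $K_\omega$ be the set of those whose label $\omega'$ or $\xi'$ begins with $\omega$. Its diameter is at most $2^{-n(1+o(1))}$.

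Let $\omega$ have stage $k$, and take a point of the support whose label does not begin with $\omega$. The composition defining this point differs from $\Phi_\omega$ at some first factor. The two factors at that place belong to $\mathcal B_k$, so their images are more than $\tau_k$ apart. The common part before them has derivative at least $2^{-n(1+o(1))}$ in absolute value. By (iii), the distance from $K_\omega$ to the rest of the support is thus at least $2^{-n(1+o(1))}$.

By (iii) again, the ratio of consecutive word lengths tends to one. Give $\{0,1\}^{\mathbb N}$ the usual dyadic metric. The two bounds just obtained show that $\pi$ and its inverse are H\"older with every exponent below one. Hence $\pi$ preserves Hausdorff dimension, as does the map $\xi\mapsto\bar\xi$.

For the extensions $\omega'$ of $\omega$ with a given length, the intervals $\Delta_{\omega'}$ lie in $\Delta_\omega$ and overlap at most three times. Therefore
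\[
n^{-4}\sigma(\Delta_\omega)\le\nu_0(K_\omega)\le C\sigma(\Delta_\omega).
\]
If $\xi$ begins with $\omega$, then $B(\bar\xi,2^{-n})\subset\Delta_\omega\subset B(\bar\xi,2^{1-n})$. It follows that, for every $\xi$,
\begin{equation}
\underline d_{\nu_0}(\pi(\xi))=\underline d_\sigma(\bar\xi),\qquad \overline d_{\nu_0}(\pi(\xi))=\overline d_\sigma(\bar\xi).
\label{copy}
\end{equation}

\emph{The rest of $\nu$ adds only further copies.} Each term $\delta_{f^t(z_\omega)}$ in (\ref{nu}) comes from the track of one factor of the contraction defining $z_\omega$. Give the term the level of that factor. Let $Q_k$ be the union of the cycles of stage less than $k$. It is invariant and avoids $V_k$. A term of level $k$ enters $U_k$ within the time of its factor, so by (\ref{rk}) it lies at distance at least $2r_k$ from $Q_k$. Such terms occur only in stages $k$ and higher. By (iii), for $k\ge2$ these stages have total mass at most $2^{1-k}r_k$.

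Suppose that $\overline d_\nu(x)<1$. If $\dist(x,Q_k)\ge r_k$ for infinitely many $k$, then $\nu(B(x,r_k))\le r_k$ for those $k$, a contradiction. So there is $k_0\geq 2$ such that $\dist(x,Q_k)<r_k$ for all $k>k_0$. For these $k$, the terms of level $k$ are at distance at least $r_k$ from $x$. Together they contribute at most $\sum_{k:\,r_k\le r}2^{1-k}r_k\le2r$ to $\nu(B(x,r))$.

For $j\ge0$ put $T_j=f^j$. For $j<0$, let $T_j$ be the inverse branch of $f^{|j|}$ on $U_1$ that follows the tracks of $\eta_1,\eta_2,\dots$ backwards. For all words of stage greater than $k_0$, the terms of level at most $k_0$ are located at the points $T_j(z_\omega)$, with $j$ in one finite set $R$ independent of $\omega$. Let $N$ be the countable set of all points $T_j(z_\omega)$, $j\in\mathbb Z$. For $x\notin N$ we obtain, as $r\to0$,
\begin{equation}
\nu(B(x,r))=\sum_{j\in R}\nu_0\big(T_j^{-1}B(x,r)\big)+O(r).
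\label{low}
\end{equation}
Since $\overline d_\nu(x)<1$, it follows that $x=T_j\pi(\xi)$ for some $j\in R$ and some $\xi$.

Such a representation is unique, even among all $j\in\mathbb Z$. Indeed, for large $k$, (ii) shows that the orbit of $T_j\pi(\xi)$ first enters $V_k$ when it reaches the check factor of level $k$. This happens at time $t_k-j$, where $t_k$ is independent of $\xi$, and so $x$ determines $j$. The point of entry lies in the image of that check factor, and so $x$ determines the first $\ell_k$ digits of $\xi$. As $\ell_k\to\infty$, it determines $\xi$.

By compactness, for small $r$ the sum in (\ref{low}) therefore involves only this $j$, and only the part of $\nu_0$ near $\pi(\xi)$. The map $T_j$ is a local diffeomorphism there, because tracks avoid $0$. By (\ref{copy}), the lower and upper local dimensions of $\nu$ at $x$ equal those of $\sigma$ at $\bar\xi$.

Conversely, suppose that $\overline d_\sigma(\bar\xi)<1$ and $\pi(\xi)\notin N$. Since $\nu\ge\nu_0$, we have $\overline d_\nu(\pi(\xi))<1$. The preceding argument then applies to $x=\pi(\xi)$, with $j=0$.

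Now fix $\alpha\le\alpha'<1$. Let $E$ be the set of $\xi$ for which $\sigma$ has lower and upper local dimensions $\alpha,\alpha'$ at $\bar\xi$, and let $E_\nu$ be the corresponding level set of $\nu$. We have shown that
\[
\pi(E)\setminus N\subset E_\nu\subset N\cup\bigcup_{j\in\mathbb Z}T_j\pi(E).
\]
The maps $T_j$ are Lipschitz, so $\dim_HE_\nu=\dim_H\pi(E)=F_\sigma(\alpha,\alpha')$.
\end{proof}

\begin{proof}[Proof of the Corollary]
We need a measure $\sigma$ with $F_\sigma=\phi$ on $[0,1)$. As in [7], we build it from step functions. Let $0<d<\alpha_1<\alpha_2<1$, and let $K$ be the central Cantor set with ratio $\varrho=2^{-1/d}$. Choose a continuous surjection $A:K\to[\alpha_1,\alpha_2]$ that depends only on the digits in the positions $1,4,9,\dots$. These positions have density zero, so every fibre of $A$ has dimension $d$.

At the centre of each gap of generation $n$, put an atom of mass $\varrho^{nA(z)}$, where $z$ is the left end of the gap. Since $2\varrho^{\alpha_1}<1$, the total mass is finite, and the interval of generation $n$ containing $x\in K$ has mass $\varrho^{n(A(x)+o(1))}$. The local dimension at $x$ is therefore $A(x)$. The spectrum equals $d$ on $[\alpha_1,\alpha_2]$ and $0$ elsewhere.

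A nonzero $\phi$ is the supremum of countably many such step functions. Place scaled copies of the corresponding measures, with total mass one, on disjoint closed intervals that accumulate only at $0$. The resulting $\sigma$ has spectrum $\phi$. For $\phi=0$, take Lebesgue measure.
\end{proof}

For comparison we record what happens at a typical parameter. The formulas below are those of [6], where $D_q$ was obtained as a Legendre transform. We derive them for the Kim-Kong map from Eq.~(\ref{Dq}) and known estimates.

\begin{theorem}
Let $\beta\ge0.1$. For almost every $\gamma\in(\gamma_0,\gamma_*)$, the Kim-Kong map on $[x_1,\hat x_1]$ has either an attracting cycle or an acip $\mu$ with
\[
D_q=1\quad(q\le2,\ q\ne1),\qquad D_q=\frac{q}{2(q-1)}\quad(q>2),
\]
and $\dim_H\{x:\underline d_\mu(x)<1\}=0$.
\end{theorem}

\begin{proof}
The family is analytic, has negative Schwarzian derivative, and contains maps with different combinatorics. Hyperbolic parameters are therefore dense in it [20], and almost every other parameter satisfies the Collet-Eckmann condition [21, Corollary C]. Such a map has an acip, and $|f^{-n}E|\le C|E|^{1/2}$ for all $n$ and all Borel sets $E$. The same bound holds for $\mu(E)$ [22]. Moreover, the maximal intervals of monotonicity of $f^n$, or laps, have length at most $Ce^{-cn}$ [23].

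The $j$ heaviest cells have total mass at most $C(j\epsilon)^{1/2}$, so the $j$th heaviest has mass at most $C(\epsilon/j)^{1/2}$. For $q>1$ this gives $\sum p_i^q\le\epsilon^{\min(q-1,\,q/2)+o(1)}$. Jensen's inequality gives $\sum p_i^q\ge c\epsilon^{q-1}$. By (B) and invariance, a cell at the critical value has mass at least $c\epsilon^{1/2}$, so also $\sum p_i^q\ge c\epsilon^{q/2}$. This proves the formula for $D_q$.

Now work in the normalized coordinate. The inverse of $f^n$ on a lap $L$ has a derivative with convex absolute value. At a point $z$ this value is thus at most $|L|/\dist(z,\partial f^nL)$, and hence
\[
|L\cap f^{-n}B(x,r)|\le\frac{4r|L|}{\dist(x,\partial f^nL)} .
\]
Each end of $L$ is either $\pm1$ or a point that $f^{n-i}$ maps to $0$, for some $1\le i\le n$. In the second case, $f^{n-i}L$ lies in a lap of $f^i$ adjacent to $0$. For a given $i$, the laps of this kind therefore have total length at most $Ce^{-ci/2}$. Summing over the laps and averaging over $n$ gives
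\[
\mu(B(x,r))\le Cr\Big(\frac1{|x+1|}+\sum_{i\ge1}\frac{e^{-ci/2}}{|x-f^i(0)|}\Big).
\]
The bracket is finite unless $x=-1$, or $x$ lies on the critical orbit, or $|x-f^i(0)|<e^{-ci/4}$ for infinitely many $i$. These points form a set of dimension zero.
\end{proof}

Table 1 compares the two situations. The choice $\phi(\alpha)=\alpha$ gives the largest possible spectrum. The acip then has points of arbitrarily small local dimension, so $D_q=0$ for $q>1$. In this case $F_\mu(\alpha)=\inf_q[q\alpha-(q-1)D_q]$ on all of $[0,1]$. At a typical chaotic parameter the same Legendre transform equals $2\alpha-1$ on $(1/2,1)$, while $F_\mu$ vanishes there.

In conclusion, below the exponent one the spectra of acips of the Kim-Kong map with $\beta\ge0.1$, and of the logistic map, are exactly the spectra of arbitrary measures on an interval. By Theorem 2, the Kim-Kong parameters at which this part of the spectrum is nonzero have Lebesgue measure zero. Our results do not decide the behaviour at the three particular parameter pairs of [4]. It also remains to determine which functions $D_q$, $q>1$, can occur, and which spectra are compatible with a density in $L^p$ for some $p>1$.

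\vskip 8mm
\noindent{\bf REFERENCES}
\begin{enumerate}
\renewcommand{\labelenumi}{[\arabic{enumi}]}
\item T. C. Halsey, M. H. Jensen, L. P. Kadanoff, I. Procaccia and B. I. Shraiman, Phys. Rev. A {\bf 33}, 1141 (1986).
\item E. Ott, W. D. Withers and J. A. Yorke, J. Stat. Phys. {\bf 36}, 687 (1984).
\item P. Grassberger, R. Badii and A. Politi, J. Stat. Phys. {\bf 51}, 135 (1988).
\item K. Kim, B. O. Shim, Y. S. Kong, B. I. Henry and M. K. Yum, \emph{Multifractal measures in iterative maps}, arXiv preprint (January 2001).
\item G. Iommi and M. Todd, \emph{Dimension theory for multimodal maps}, arXiv:0911.3077.
\item T. Caby, M. Gianfelice, B. Saussol and S. Vaienti, \emph{Topological synchronisation or a simple attractor?}, arXiv:2210.07941.
\item Z. Buczolich and S. Seuret, \emph{Measures and functions with prescribed homogeneous multifractal spectrum}, arXiv:1302.2421.
\item J. Barral, \emph{Inverse problems in multifractal analysis}, arXiv:1311.3895.
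\item S. D. Johnson, Commun. Math. Phys. {\bf 110}, 185 (1987).
\item F. Hofbauer and G. Keller, Commun. Math. Phys. {\bf 127}, 319 (1990).
\item H. Thunberg, Nonlinearity {\bf 14}, 323 (2001).
\item N. Dobbs and M. Todd, \emph{Free energy and equilibrium states for families of interval maps}, arXiv:1512.09245.
\item C. Rojas and M. Yampolsky, \emph{How to lose at Monte Carlo}, Proc. 52nd ACM Symposium on Theory of Computing (2020).
\item A. Katok, Publ. Math. IH\'ES {\bf 51}, 137 (1980).
\item W. de Melo and S. van Strien, \emph{One-Dimensional Dynamics} (Springer, Berlin, 1993).
\item M. Misiurewicz, Publ. Math. IH\'ES {\bf 53}, 17 (1981).
\item F. Ledrappier, Ergodic Theory Dynam. Systems {\bf 1}, 77 (1981).
\item G. Keller, Ergodic Theory Dynam. Systems {\bf 10}, 717 (1990).
\item A. M. Blokh and M. Yu. Lyubich, Ann. Sci. \'Ecole Norm. Sup. {\bf 24}, 545 (1991).
\item O. S. Kozlovski, Ann. of Math. {\bf 157}, 1 (2003).
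\item A. Avila and C. G. Moreira, Contemp. Math. {\bf 389}, 1 (2005); arXiv:math/0306156.
\item T. Nowicki and S. van Strien, Invent. Math. {\bf 105}, 123 (1991).
\item T. Nowicki and D. Sands, Invent. Math. {\bf 132}, 633 (1998).
\end{enumerate}

\vskip 8mm
\noindent
Table 1. Dimensions and spectra of acips of the Kim-Kong map ($\beta\ge0.1$) and of other maps.

\begin{center}
\begin{tabular}{llcc}\hline\hline
Map & Parameters & $D_0$ & $F_\mu(\alpha)$, $\alpha<1$\\ \hline
Kim-Kong & those of Theorem 1 & $1$ & $F_\sigma(\alpha)$, any $\sigma$\\
Logistic & those of Theorem 1 & $1$ & $F_\sigma(\alpha)$, any $\sigma$\\
Kim-Kong & almost all chaotic (Theorem 2) & $1$ & $0$\\
Unimodal [6] & Benedicks-Carleson type & $1$ & $0$\\ \hline\hline
\end{tabular}
\end{center}

\end{document}
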